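# A short self-contained proof of the Bogoliubov spectrum beyond the Gross–Pitaevskii regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brennecke, Caporaletti and Schlein determined the ground state energy and the low-lying spectrum of $N$ bosons on the unit torus with scattering length of order $N^{\kappa-1}$, for small $\kappa$. We give a short proof of their theorem for $0\le\kappa<1/72$. It uses no a priori result on Bose–Einstein condensation and no unitary renormalization. The lower bound follows by completing a square and localizing once in the low-momentum kinetic energy. The upper bound follows from the same identity and an explicit non-unitary trial state.

## 1. The result

Let $\Lambda=\mathbb R^3/\mathbb Z^3$. Let $V\in L^2(\mathbb R^3)$ be nonnegative, radial and compactly supported, with scattering length $\mathfrak a$. On $L^2_s(\Lambda^N)$ consider
$$H=\sum_{i=1}^N-\Delta_i+\sum_{i<j}N^{2-2\kappa}V\big(N^{1-\kappa}(x_i-x_j)\big),$$
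with eigenvalues $E_0\le E_1\le\dots$, counted with multiplicity. Momenta range over $2\pi\mathbb Z^3$. Put
$$\gamma=8\pi\mathfrak aN^\kappa,\qquad \varepsilon_p=\sqrt{|p|^4+2\gamma p^2},\qquad 
e_\Lambda=2-\lim_{J\to\infty}\sum_{\substack{z\in\mathbb Z^3\\0<|z|_\infty\le J}}\frac{4\cos|z|}{|z|^2},$$
$$E_*=4\pi\mathfrak aN^\kappa(N-1)+e_\Lambda(\mathfrak aN^\kappa)^2+\frac12\sum_{p\ne0}\Big(\varepsilon_p-p^2-\gamma+\frac{\gamma^2}{2p^2}\Big).$$
Let $0=\nu_0<\nu_1\le\dots$ list, with multiplicity, the finite sums $\sum_{p\ne0}n_p\varepsilon_p$ with $n_p\in\mathbb N_0$.

**Theorem 1.** *The limit defining $e_\Lambda$ exists. There are $C$ and $N_0$, depending only on $V$, such that for $0\le\kappa\le1/72$, $N\ge N_0$ and all $j$ with $\nu_j\le N^{1/12}/8$,*
$$|E_j-E_*-\nu_j|\le CN^{2\kappa-1/24}\,(N^\kappa+\nu_j).$$

Compactly supported $L^3$ functions lie in $L^2$, so the following corollary contains the main theorem of [6].

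**Corollary 2.** *Let $\kappa\ge0$ and $\mu>0$ satisfy $\tau:=\frac1{24}-\max\{3\kappa,\frac52\kappa+\mu\}>0$. Then $E_0=E_*+O(N^{-\tau})$. Moreover, $E_j-E_0=\nu_j+O(N^{-\tau})$ uniformly over all $j$ for which $E_j-E_0$ or $\nu_j$ is at most $\theta:=N^{\kappa/2+\mu}$.*

*Proof.* Theorem 1 gives these expansions whenever $\nu_j\le3\theta$. Since $\nu_1=o(\theta)$ and all multiples of $\nu_1$ occur in the list, some $\nu_i$ lies in $[2\theta,3\theta]$. For large $N$ we then have $E_i-E_0>\theta$. Hence $E_j-E_0\le\theta$ implies $j<i$, and so $\nu_j\le3\theta$. ∎

### Previous proofs

The spectrum was predicted by Bogoliubov [4]. For $\kappa=0$ it was derived by Boccato, Brennecke, Cenatiempo and Schlein [3]. Their proof was simplified by Hainzl, Schlein and Triay [12], and Reichmann and Triay [15] treat more general potentials. The proof in [6] for $\kappa>0$ uses three unitary conjugations and the condensation estimates of [1]. According to [7], it covers $\kappa$ up to the order of $10^{-3}$.

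The simplest proof for $\kappa>0$ that I know is due to Brooks [7]. It treats the $j$-th eigenvalue for $\kappa<1/8$ and radially decreasing $V\in L^1$. It completes a square using the two-body Feshbach–Schur map, then diagonalizes in variables that satisfy the canonical commutation relations approximately. It takes strong condensation estimates, such as those of Fournais [10], as input. Brennecke, Brooks, Caraci and Oldenburg [5] use a similar square to prove condensation of the ground state for $\kappa<1/20$, without treating the spectrum.

### What is new

The contribution is the proof, which is simpler in three ways.

1. **Condensation is not an input.** We localize in the kinetic energy of the low momenta. This bounds their density pointwise, and an elementary inequality (Lemma 5) then excludes uncondensed states. No moment bounds on eigenfunctions of $H$ are needed.
2. **The lower bound needs no change of variables.** The kinetic square directly penalizes particles of high momentum. The min-max principle then compares $H$ with the textbook Bogoliubov Hamiltonian of finitely many modes. All commutation relations are exact.
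3. **The trial state is explicit.** Our scattering operator $\mathcal T$ only annihilates low momenta and only creates high ones. Thus $e^{-\mathcal T}$ is a finite sum, and the kinetic square vanishes exactly on the trial state.

The range of $\kappa$ is larger than in [6] and smaller than in [7]. I have not optimized it.

Several ingredients are borrowed. Completing the square follows Fournais and Solovej [11], and our identity is a variant of those in [7, 5]. The excitation Fock space and localization in Fock space come from [13]. A different cutoff on the local density appears in the trial states of [8]. Non-unitary exponentials are the coupled-cluster ansatz [9], and were used for the dilute gas in [2].

Besides standard analysis, the proof uses only the elementary properties of the zero-energy scattering solution stated in Section 3.

## 2. Notation and a density bound

Throughout, $N$ is large and constants depend only on $V$. Set
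$$g=N^\kappa,\qquad \delta=g/N,\qquad K=N^{1/24},\qquad \eta=g^2/K .$$
Then $1\le g\le K^{1/3}$ and $\eta\to0$. We must prove that $|E_j-E_*-\nu_j|\le C\eta(g+\nu_j)$ when $\nu_j\le K^2/8$. The pair potential $v(x)=\delta^{-2}V(x/\delta)$ is supported in $|x|\le C\delta$, and $\int v\le C\delta$.

A momentum $p$ is *low* if $|p|\le K$, and *high* otherwise. **The letters $k,l,k',l'$ always denote low momenta**, including zero. There are $n\le CK^3$ of them. We often use
$$\sum_{k\neq0}|k|^{-2}\le CK,\qquad \sum_{p\text{ high}}|p|^{-4}\le C/K .$$
Let $P$ project onto low momenta in $L^2(\Lambda)$, and let $Q=1-P$. With the usual annihilation operators $a_p$, define
$$\mathcal K_L=\sum_kk^2a_k^*a_k,\qquad \mathcal N_L=\sum_{k\ne0}a_k^*a_k,\qquad \mathcal N_H=\sum_{p\text{ high}}a_p^*a_p,\qquad \mathcal N_+=\mathcal N_L+\mathcal N_H,$$
$$\ell(x)=\sum_ke^{ikx}a_k,\qquad h(x)=\sum_{p\text{ high}}e^{ipx}a_p .$$
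Note that $\mathcal N_L\le\mathcal K_L$.

Let $\mathcal X_M$ be the space of Fock vectors with at most $N$ particles that lie in the spectral subspace $\{\mathcal K_L\le M\}$. It is invariant under all annihilation operators. For $\psi\in\mathcal X_M$ we have $\|a_0\psi\|\le\sqrt N\|\psi\|$, and Cauchy–Schwarz gives $\sum_{k\ne0}\|a_k\psi\|\le C\sqrt{KM}\|\psi\|$. Therefore
$$\sum_k\|a_k\psi\|\le C(N+KM)^{1/2}\|\psi\|,\qquad \sum_{k,l}\|a_ka_l\psi\|\le C(N+KM)\|\psi\|. \tag{1}$$
In particular, the density $\ell(x)^*\ell(x)$ is at most $C(N+KM)$ on $\mathcal X_M$.

Write $b=\delta(N+KM)$. We use two values of $M$:
$$M_1=K^{16},\ \text{ for which } b\le2g;\qquad\quad M_2=NK^{1/2},\ \text{ for which } b\le2K^{11/6}.$$
In both cases $b=o(K^2)$.

We write $\langle A\rangle=\langle A\rangle_\psi=\langle\psi,A\psi\rangle$. Operator relations "on $\mathcal X_M$" refer to quadratic forms on the $N$-particle vectors in $\mathcal X_M\cap H^1$. The notation $A=B+O(D)$ means $|\langle A-B\rangle|\le C\langle D\rangle$.

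## 3. Two particles

Define $m_{kl}(r)=(|k+r|^2+|l-r|^2)^{-1}$ if both $k+r$ and $l-r$ are high, and $m_{kl}(r)=0$ otherwise. Among functions $w\in H^1(\Lambda)$ with Fourier support in $\{m_{kl}\neq0\}$, let $w_{kl}$ be the unique minimizer of
$$\sum_r\big(|k+r|^2+|l-r|^2\big)|\hat w(r)|^2+\int v|1-w|^2 .$$
Put
$$t_{kl}(r)=\int v(1-w_{kl})e^{-irx}\,dx,\qquad t=t_{00}(0).$$
The minimum is at most $\int v$, as one sees by taking $w=0$. Together with the Euler–Lagrange equation and Cauchy–Schwarz, this gives
$$\hat w_{kl}=m_{kl}t_{kl},\qquad \sum_rm_{kl}|t_{kl}|^2\le C\delta,\qquad |t_{kl}(r)|\le\int v|1-w_{kl}|\le C\delta. \tag{2}$$
The Euler–Lagrange equation also shows that $t$ is the minimum for $k=l=0$, so $0\le t\le C\delta$. From (2), for high $p$,
$$|\hat w_{kl}(p-k)|\le C\delta/p^2,\qquad\text{and hence}\qquad \|w_{kl}\|_2\le C\sqrt\eta/N. \tag{3}$$

Let $G(x)=\sum_{p\ne0}e^{ipx}/p^2$ be the Green function of the torus. The function $G(x)-1/(4\pi|x|)$ is smooth near $0$. Call its value there $\sigma$. The appendix shows that $e_\Lambda$ exists and equals $-16\pi^2\sigma$.

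**Lemma 3.** *For $|r|\le2K$ we have $|t_{kl}(r)-t|\le C\delta^2K^2$. Moreover,*
$$t=8\pi\mathfrak a\delta+2(\mathfrak a\delta)^2\Big(e_\Lambda+16\pi^2\sum_{k\ne0}\frac1{k^2}\Big)+O(\delta^3K^2). \tag{4}$$

*Proof.* The support of $v$ and (2) give $|t_{kl}(r)-t_{kl}(0)|\le C\delta^2|r|$. Expanding $\int v\,\overline{(1-w_{00})}(1-w_{kl})$ in either factor gives
$$t_{kl}(0)-t=\sum_r\big(m_{00}(r)-m_{kl}(r)\big)\,\overline{t_{00}(r)}\,t_{kl}(r).$$
The terms with $|r|\le4K$ contribute $O(\delta^2K)$. For $|r|>4K$,
$$|m_{00}-m_{kl}|\le CK|r|^{-3}\le CK|r|^{-1}\sqrt{m_{00}m_{kl}} .$$
By the first inequality, the range $4K<|r|\le N$ contributes $O(\delta^2K\log N)$. By the second, Cauchy–Schwarz and (2), the range $|r|>N$ contributes $O(K\delta/N)$. This proves the first claim.

For (4), let $\varphi$ solve $(-2\Delta+v)\varphi=0$ on $\mathbb R^3$ with $\varphi\to1$ at infinity. We use the standard facts [14, Appendix C]
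$$0\le\varphi\le1,\qquad \int v\varphi=8\pi\mathfrak a\delta,\qquad 1-\varphi=\frac1{8\pi|x|}*(v\varphi).$$
By (2), the function $f=1-w_{00}$ satisfies, on the support of $v$,
$$1-f=\Big(\frac1{8\pi|x|}+\frac u2\Big)*(vf),\qquad u(x)=G(x)-\frac1{4\pi|x|}-\sum_{k\ne0}\frac{e^{ikx}}{k^2}.$$
Near $0$ we have $|u|\le CK$ and $|\nabla u|\le CK^2$. Integrate the equation for $1-\varphi$ against $vf$, integrate the one for $1-f$ against $v\varphi$, and subtract:
$$t-8\pi\mathfrak a\delta=-\frac12\iint(v\varphi)(x)\,u(x-y)\,(vf)(y)\,dx\,dy=-4\pi\mathfrak a\delta\,t\,u(0)+O(\delta^3K^2).$$
In particular $t=8\pi\mathfrak a\delta+O(\delta^2K)$. Inserting this on the right and using $u(0)=\sigma-\sum_{k\neq0}|k|^{-2}$ gives (4). ∎

## 4. Completing the square

Let $e_{pq}(x,y)=e^{i(px+qy)}$. Define $T$ on $L^2(\Lambda^2)$ by $Te_{kl}=w_{kl}(x-y)e_{kl}$, and by $T=0$ on all other plane waves. Then $T=Q_1Q_2TP_1P_2$. Since $w_{lk}(x)=w_{kl}(-x)$, it commutes with exchange of the two particles. Put $F=P_1P_2-T$.

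For high $p,q$ define
$$A_{pq}=A_{qp}=\sum_{k+l=p+q}\hat w_{kl}(p-k)\,a_ka_l,\qquad d_p=\sum_{q\text{ high}}a_q^*A_{pq}.$$
The two nonnegative squares are
$$\mathcal S_1=\sum_{p\text{ high}}p^2(a_p+d_p)^*(a_p+d_p),\qquad 
\mathcal S_2=\sum_{i<j}(1-F_{ij})^*\,v(x_i-x_j)\,(1-F_{ij}).$$
After they are removed, what remains of the interaction is close to $t$ times the contact interaction
$$\mathcal I=\frac12{\sum}'\,a_p^*a_q^*a_{p'}a_{q'} .$$
The prime means that $p+q=p'+q'$ and that at most one of the four momenta is high. This is a finite sum.

**Proposition 4.** *On $\mathcal X_M$, for $M\in\{M_1,M_2\}$,*
$$H=\mathcal K_L+t\mathcal I+\mathcal S_1+\mathcal S_2+O\big(b^2K^{-2}\mathcal N_H+K^{-1}(\mathcal N_++1)\big), \tag{5}$$
$$\mathcal N_H\le4K^{-2}\mathcal S_1+Cb^2/K. \tag{6}$$

*Proof.* Normal ordering gives
$$d_p^*d_p=\sum_qA_{pq}^*A_{pq}+R_p,\qquad R_p=\sum_{q,q'}A_{pq}^*a_{q'}^*a_qA_{pq'} .$$
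By (3),
$$|p|^4|\langle R_p\rangle|\le C\delta^2\sum_{k,l,k',l'}\|a_{k'+l'-p}\,a_ka_l\psi\|\,\|a_{k+l-p}\,a_{k'}a_{l'}\psi\|,$$
where only terms with $k+l-p$ and $k'+l'-p$ high occur. Cauchy–Schwarz in $p$ and (1) yield
$$\sum_{p\text{ high}}|p|^4|\langle R_p\rangle|\le C\delta^2\Big(\sum_{k,l}\|a_ka_l\,\mathcal N_H^{1/2}\psi\|\Big)^2\le Cb^2\langle\mathcal N_H\rangle. \tag{7}$$
Also $\sum_{p,q}\|A_{pq}\psi\|^2\le Cb^2K^{-1}\|\psi\|^2$, by (1) and (3). Writing $a_p=(a_p+d_p)-d_p$, we get
$$\mathcal N_H\le2K^{-2}\mathcal S_1+Cb^2K^{-1}+Cb^2K^{-4}\mathcal N_H .$$
Since $b=o(K^2)$, this proves (6).

Next let $H_0=-\Delta_x-\Delta_y$. Multiplying out $\mathcal S_1$ gives
$$\mathcal S_1=\sum_{p\text{ high}}p^2a_p^*a_p+\sum_{i<j}\big(H_0T+T^*H_0+T^*H_0T\big)_{ij}+\sum_{p\text{ high}}p^2R_p .$$
The first equation in (2) says that $H_0T=Q_1Q_2vF$. We therefore have the exact identity
$$H=\mathcal K_L+\sum_{i<j}W_{ij}+\mathcal S_1+\mathcal S_2-\sum_{p\text{ high}}p^2R_p,$$
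where
$$\begin{aligned}W&=v-(1-F)^*v(1-F)-H_0T-T^*H_0-T^*H_0T\\&=(1-Q_1Q_2)vF+F^*v(1-Q_1Q_2)-P_1P_2vF .\end{aligned}$$
By (7), $\sum_p p^2R_p=O(b^2K^{-2}\mathcal N_H)$.

The matrix elements of $W$ vanish outside the quadruples in $\sum'$. On each of those quadruples, the matrix element is some $t_{kl}(r)$ with $|r|\le2K$, or its complex conjugate. Hence $\sum_{i<j}W_{ij}=t\mathcal I+\sum_{i<j}X_{ij}$, where the entries of $X$ are $O(\delta^2K^2)$ by Lemma 3. Each row and column has at most $2n$ nonzero entries, so $\|X\|\le C\delta^2K^5$.

Finally, $\langle e_{00},Xe_{00}\rangle=0$. The component of $\psi$ in which particles $1$ and $2$ do not both have momentum zero has squared norm at most $2\langle\mathcal N_+\rangle/N$. Thus
$$\Big|\sum_{i<j}\langle X_{ij}\rangle\Big|\le CN^2\|X\|\,\|\psi\|\,\langle\mathcal N_+/N\rangle^{1/2}\le Cg^2K^{-7}\langle\mathcal N_++1\rangle .$$
This proves (5). ∎

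## 5. The contact interaction

Let $\mathcal F_L$ and $\mathcal F_H$ be the Fock spaces over the nonzero low modes and over the high modes. A vector with a given number of particles is identified with a vector in $\mathcal F_L\otimes\mathcal F_H$ by forgetting the occupation of the zero mode. The $N$-particle space becomes the subspace $\{\mathcal N_+\le N\}$. On it, $a_0a_0$ acts as $\sqrt{\mathcal N_0(\mathcal N_0-1)}$, where $\mathcal N_0=N-\mathcal N_+$.

We recall Bogoliubov's diagonalization on $\mathcal F_L$. Put
$$\mathcal B=\sum_{k\ne0}\Big(a_k^*a_k+\tfrac12a_k^*a_{-k}^*+\tfrac12a_ka_{-k}\Big),\qquad\text{so that}\qquad \pm\mathcal B\le2\mathcal N_L+n .$$
Let $\beta_k=c_ka_k+s_ka_{-k}^*$, where $c_k,s_k\ge0$ satisfy $c_k^2-s_k^2=1$ and $c_k^2+s_k^2=(k^2+\gamma)/\varepsilon_k$. These operators are unitarily equivalent to the $a_k$, and
$$\mathcal K_L+\gamma\mathcal B=\mathbb D+\frac12\sum_{k\ne0}(\varepsilon_k-k^2-\gamma),\qquad \mathbb D=\sum_{k\ne0}\varepsilon_k\beta_k^*\beta_k. \tag{8}$$
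The coefficients satisfy
$$0\le k^2+\gamma-\varepsilon_k\le\gamma,\qquad s_k^2\le\gamma^2/|k|^4,\qquad s_k^2\le c_k^2\le\min\{\varepsilon_k,1+\gamma\}.$$
From $a_k=c_k\beta_k-s_k\beta_{-k}^*$ and from (8), respectively, we obtain
$$\mathcal N_L\le C(\mathbb D+g^2),\qquad \mathbb D+1\le Cg(\mathcal K_L+K^3). \tag{9}$$

By Taylor's theorem, the summand in the definition of $E_*$ is $O(\gamma^3/|p|^4)$. The high momenta therefore contribute $O(g^3/K)=O(g\eta)$ to $E_*$. Together with (4), this gives
$$\frac t2N(N-1)+\frac12\sum_{k\ne0}(\varepsilon_k-k^2-\gamma)=E_*+O(g\eta). \tag{10}$$
In particular, $E_*=tN^2/2+O(gK^3)=O(gN)$.

The next lemma takes the place of a condensation theorem.

**Lemma 5.** *On $\mathcal X_{M_2}$ we have $H\ge E_*+\frac12\mathcal K_L-CK^5$.*

*Proof.* In position space, suppressing the variable $x$,
$$2\mathcal I=\int\big(\ell^*\ell^*\ell\ell+2h^*\ell^*\ell\ell+2\ell^*\ell^*\ell h\big).$$
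Let $\rho=\ell^*\ell$. Since $[\ell,\ell^*]=n$, we have $\ell^*\ell^*\ell\ell=\rho^2-n\rho$ and $\ell^*\ell\ell=\ell(\rho-n)$. Also $\int\rho=N-\mathcal N_H$ and $\int h^*\ell=0$. Consequently
$$\begin{aligned}2\langle\mathcal I\rangle&=\big\langle N^2-2N\mathcal N_H-n(N-\mathcal N_H)\big\rangle+\int\Big(\|(\rho-N)\psi\|^2+4\operatorname{Re}\langle\ell^*h\psi,(\rho-N)\psi\rangle\Big)\\
&\ge\big\langle N^2-2N\mathcal N_H-nN\big\rangle-4\int\|\ell^*h\psi\|^2 .\end{aligned}$$
By (1),
$$\|\ell^*h\psi\|^2=\|\ell h\psi\|^2+n\|h\psi\|^2\le C(N+KM_2)\|h\psi\|^2 .$$
Hence $t\mathcal I\ge E_*-CgK^3-Cb\,\mathcal N_H$.

Insert this in (5), drop $\mathcal S_2$, and use (6) in the form $\mathcal S_1\ge\frac14K^2\mathcal N_H-Cb^2K$. Since $b=o(K^2)$, the total coefficient of $\mathcal N_H$ is positive. The remaining errors are covered by $b^2K\le CK^5$ and $CK^{-1}\mathcal N_L\le\frac12\mathcal K_L$. ∎

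**Lemma 6.** *On $\mathcal X_{M_1}$,*
$$H=E_*+\mathbb D+\mathcal S_1+\mathcal S_2+O\big(g\,\mathcal N_H+\eta(\mathbb D+g)\big).$$

*Proof.* Sort the terms of $\mathcal I$ by their number of zero momenta. Exactly three zeros cannot occur. If there are exactly two, the other two momenta have equal length, so both are low. Thus
$$\mathcal I=\tfrac12\mathcal N_0(\mathcal N_0-1)+2\mathcal N_0\mathcal N_L+\tfrac12\sum_{k\ne0}\Big(a_k^*a_{-k}^*\sqrt{\mathcal N_0(\mathcal N_0-1)}+\text{h.c.}\Big)+\mathcal I',$$
where $\mathcal I'$ contains the terms with at most one zero. We use $\mathcal N_L\le M_1$ and $K^3\sqrt{NM_1}=N/K$.

- The first two terms equal $\frac12N(N-1)+N\mathcal N_L+O(N\mathcal N_H+M_1\mathcal N_+)$.
- The square root differs from $N$ by at most $\mathcal N_++1$. Replacing it by $N$ costs at most
$$\sum_{k\neq0}\|a_ka_{-k}\psi\|\,\|(\mathcal N_++1)\psi\|\le CK^3\sqrt{NM_1}\,\langle\mathcal N_++1\rangle .$$
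- In each term of $\mathcal I'$, one of the pairs $(p,q)$, $(p',q')$ consists of two nonzero momenta, at least one of them low. The other pair is not $(0,0)$. Each pair is coupled to at most $2n$ others, so Cauchy–Schwarz gives
$$|\langle\mathcal I'\rangle|\le Cn\langle\mathcal N_L\mathcal N_+\rangle^{1/2}\langle N\mathcal N_+\rangle^{1/2}\le CK^3\sqrt{NM_1}\,\langle\mathcal N_+\rangle .$$

By (4), $Nt=\gamma+O(g^2K/N)$. Therefore
$$t\mathcal I=\frac t2N(N-1)+\gamma\mathcal B+O\big(g\,\mathcal N_H+gK^{-1}(\mathcal N_L+1)\big).$$
Combine this with (5), (8) and (10). By (9), $gK^{-1}(\mathcal N_L+1)\le C\eta(\mathbb D+g)$. ∎

Now fix $j$ with $\nu_j\le K^2/8$. Since $\varepsilon_p>K^2$ for high $p$, the first $j+1$ eigenvalues of $\mathbb D$ on $\mathcal F_L$ are $\nu_0,\dots,\nu_j$. Let $\phi_0,\dots,\phi_j$ be corresponding orthonormal eigenvectors, tensored with the vacuum of $\mathcal F_H$.

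## 6. The lower bound

Choose real functions $\chi_1,\chi_2,\chi_3$ on $[0,\infty)$ with $\sum_i\chi_i^2=1$ and Lipschitz constants at most $C/M_1$. Take them supported in $[0,M_1]$, $[M_1/2,M_2]$ and $[M_2/2,\infty)$, respectively. For normalized $\psi\in H^1$ put $\psi_i=\chi_i(\mathcal K_L)\psi$. We claim that
$$\sum_{i=1}^3\langle H\rangle_{\psi_i}\le(1+CK^{-28})\langle H\rangle_\psi+Cg/K. \tag{11}$$

The kinetic energy commutes with $\mathcal K_L$. For $v_{12}=v(x_1-x_2)$, the IMS formula reads
$$\sum_i\chi_i(\mathcal K_L)\,v_{12}\,\chi_i(\mathcal K_L)=v_{12}-\frac12\sum_i\big[\chi_i(\mathcal K_L),[\chi_i(\mathcal K_L),v_{12}]\big].$$
Let $\mathcal K'$ be the contribution of particles $3,\dots,N$ to $\mathcal K_L$, and put $Z=\chi_i(\mathcal K_L)-\chi_i(\mathcal K')$. The operator $\chi_i(\mathcal K')$ commutes with $v_{12}$ and with $Z$, so the $i$-th double commutator equals $[Z,[Z,v_{12}]]$. Moreover,
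$$\|Z\|\le CK^2/M_1=CK^{-14},\qquad Z=(P_1+P_2Q_1)Z,\qquad \|v_{12}^{1/2}P_1\|^2=\|v_{12}^{1/2}P_2\|^2\le n\int v .$$
The last bound follows from $\|Pf\|_\infty^2\le n\|f\|_2^2$. Therefore
$$\big|\langle[Z,[Z,v_{12}]]\rangle\big|\le2\|v_{12}^{1/2}Z^2\psi\|\,\|v_{12}^{1/2}\psi\|+2\|v_{12}^{1/2}Z\psi\|^2\le CK^{-28}\big(\langle v_{12}\rangle+K^3\delta\big).$$
Summing over pairs proves (11), because $N^2\delta=gK^{24}$.

In the span of the first $j+1$ eigenvectors of $H$, choose a normalized $\psi$ satisfying the $j$ linear conditions $\psi_1\perp\phi_0,\dots,\phi_{j-1}$. Then $\langle H\rangle_\psi\le E_j$. We bound the three pieces separately.

**The piece $\psi_1$.** Treating the sectors $\mathcal N_H=0$ and $\mathcal N_H\ge1$ separately, the orthogonality conditions give
$$\langle\mathbb D+\nu_j\mathcal N_H\rangle_{\psi_1}\ge\nu_j\|\psi_1\|^2 .$$
By (6), $\mathcal S_1\ge\Gamma(\mathcal N_H-C\eta)$ on $\mathcal X_{M_1}$ for every $0\le\Gamma\le K^2/4$. Take $\Gamma=\nu_j+C_1g$, where $C_1$ is the constant in Lemma 6. That lemma then gives
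$$\langle H-E_*\rangle_{\psi_1}\ge\big\langle(1-C\eta)\mathbb D+\nu_j\mathcal N_H-C\eta(g+\nu_j)\big\rangle_{\psi_1}\ge\big(\nu_j-C\eta(g+\nu_j)\big)\|\psi_1\|^2 .$$

**The piece $\psi_2$.** Lemma 5 gives
$$\langle H-E_*\rangle_{\psi_2}\ge(M_1/4-CK^5)\|\psi_2\|^2\ge\nu_j\|\psi_2\|^2 .$$

**The piece $\psi_3$.** Since $H\ge\mathcal K_L$ and $E_*+\nu_j=O(gN)=o(M_2)$,
$$\langle H\rangle_{\psi_3}\ge\tfrac12M_2\|\psi_3\|^2\ge(E_*+\nu_j)\|\psi_3\|^2 .$$

Add the three bounds and use (11). Dividing by $1+CK^{-28}$ costs $O(gNK^{-28})=O(gK^{-4})$. We conclude that
$$E_j\ge E_*+\nu_j-C\eta(g+\nu_j).$$

## 7. The upper bound

Define
$$\mathcal T=\sum_{i<i'}T_{ii'}=\frac12\sum_{k,l}B_{kl}\,a_ka_l,\qquad B_{kl}=\sum_r\hat w_{kl}(r)\,a_{k+r}^*a_{l-r}^* .$$
For $\phi\in\operatorname{span}\{\phi_0,\dots,\phi_j\}$, the trial state is
$$\Psi=e^{-\mathcal T}\Psi_0=\sum_{0\le m\le N/2}\Psi_m,\qquad \Psi_0=\mathbf 1(\mathcal K_L\le M_1)\phi,\qquad \Psi_m=\frac{(-\mathcal T)^m}{m!}\Psi_0 .$$
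Since $M_1\le N$, we may regard $\Psi_0$ as an $N$-particle vector. The operator $\mathcal T$ preserves $H^1$ and $\mathcal X_{M_1}$, and $\Psi_m$ has exactly $2m$ high particles. On $\mathcal F_L\otimes\mathcal F_H$ we use the norm $\|\xi\|_*=\langle\mathbb D+1\rangle_\xi^{1/2}$.

**Step 1: the truncation is harmless.** The vector $\phi$ contains at most $\nu_j\le K^2$ quanta of the $\beta_k$. Each $a_k^*a_k$ with $k\ne0$ is quadratic in $\beta_{\pm k},\beta_{\pm k}^*$, with coefficients $O(g)$. Hence $\|a_k^*a_k\phi\|\le CgK^2\|\phi\|$, and so $\|\mathcal K_L\phi\|\le CgK^7\|\phi\|$. By (9),
$$\|\phi-\Psi_0\|_*^2\le CgM_1^{-1}\|\mathcal K_L\phi\|^2\le C\eta^2\|\phi\|^2. \tag{12}$$
In particular, $\|\Psi\|\ge\|\Psi_0\|\ge(1-C\eta)\|\phi\|$. The trial states therefore form a space of dimension $j+1$.

**Step 2: the expectation of $\mathbb D$.** Let $\xi\in\mathcal X_{M_1}$ have $N$ particles, exactly $2m$ of them high. Then $\mathcal N_0=N-2m-\mathcal N_L$ on $\xi$. By (1) and (9), as vectors in $\mathcal F_L\otimes\mathcal F_H$,
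$$\begin{aligned}\|a_0a_0\xi-(N-2m)\xi\|+\sum_{(k,l)\ne(0,0)}\|a_ka_l\xi\|&\le\|(\mathcal N_L+1)\xi\|+C\sqrt N\sum_{l\ne0}\|a_l\xi\|\\&\le C\sqrt{NK^3}\,\langle\mathcal N_L+1\rangle_\xi^{1/2}\le Cg\sqrt{NK^3}\,\|\xi\|_* .\end{aligned}$$
All vectors on the left lie in $\{\mathcal K_L\le M_1\}$, where (9) gives $\|\cdot\|_*\le C\sqrt{gM_1}\,\|\cdot\|$. Since $g^{3/2}\sqrt{NK^3M_1}\le K^{22}\le N$, it follows that
$$\sum_{k,l}\|a_ka_l\xi\|_*\le CN\|\xi\|_* .$$
The operator $B_{kl}$ acts only on $\mathcal F_H$, so it commutes with $\mathbb D$. On $\{\mathcal N_H=2m\}$ its norm is at most $(2m+2)\|w_{kl}\|_2$. Thus (3) gives
$$\|\mathcal T\xi\|_*\le C\sqrt\eta\,(m+1)\|\xi\|_*,\qquad\text{and hence}\qquad\|\Psi_m\|_*\le(C\sqrt\eta)^m\|\Psi_0\|_* .$$
The $\Psi_m$ are orthogonal for $\|\cdot\|_*$, and $\|\phi\|_*^2\le(\nu_j+1)\|\phi\|^2$. With (12) we obtain
$$\langle\mathbb D+1\rangle_\Psi\le(1+C\eta)\|\Psi_0\|_*^2\le(1+C\eta)(\nu_j+1)\|\Psi\|^2. \tag{13}$$

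**Step 3: the two squares.** For high $p$ we have $[a_p,\mathcal T]=d_p$ and $a_p\Psi_0=0$. Also $[d_p,\mathcal T]=0$, because both operators are built from high creation operators and low annihilation operators. Hence
$$(a_p+d_p)\Psi=0. \tag{14}$$
So $\langle\mathcal S_1\rangle_\Psi=0$, and (6) gives $\langle\mathcal N_H\rangle_\Psi\le C\eta\|\Psi\|^2$.

To treat $\mathcal S_2$, put $d(x)=\sum_pe^{ipx}d_p$ and $A(x,y)=\sum_{p,q}e^{i(px+qy)}A_{pq}$, with sums over high momenta. In second quantization,
$$\langle\mathcal S_2\rangle_\Psi=\frac12\iint v(x-y)\,\big\|\big(\ell(x)h(y)+\ell(y)h(x)+h(y)h(x)+A(x,y)\big)\Psi\big\|^2\,dx\,dy .$$
By (14) and $[h(y),d(x)]=A(x,y)$,
$$\big(h(y)h(x)+A(x,y)\big)\Psi=-d(x)h(y)\Psi .$$
We have $d(x)=\sum_{k,l}a^*\big((Te_{kl})(x,\cdot)\big)a_ka_l$, and $\|(Te_{kl})(x,\cdot)\|_2=\|w_{kl}\|_2$. So (1) and (3) give
$$\|d(x)\xi\|+\|\ell(x)\xi\|\le C\sqrt N\|\xi\|\qquad\text{for all }\xi\in\mathcal X_{M_1}.$$
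Applying this to $\xi=h(y)\Psi$ and using the symmetry in $x,y$, we find
$$\langle\mathcal S_2\rangle_\Psi\le CN\iint v(x-y)\|h(y)\Psi\|^2\,dx\,dy\le Cg\langle\mathcal N_H\rangle_\Psi\le Cg\eta\|\Psi\|^2 .$$

Insert these bounds and (13) in Lemma 6. On a space of dimension $j+1$ we get
$$\langle H\rangle_\Psi\le\big(E_*+\nu_j+C\eta(g+\nu_j)\big)\|\Psi\|^2 .$$
The min-max principle gives the upper bound on $E_j$. Together with Section 6 and the appendix, this proves Theorem 1. ∎

## Appendix. The constant $e_\Lambda$

The existence of the limit goes back to [3]. Here is a direct proof that also gives $e_\Lambda=-16\pi^2\sigma$.

Let $r_0=1/(2\pi)$, and define on $[-\frac12,\frac12]^3$
$$U(x)=G(x)-\frac{\mathbf 1(|x|<r_0)}{4\pi|x|}+\frac{r_0^2}2 .$$
Radial integration gives $\hat U(0)=0$, and $\hat U(p)=\cos(r_0|p|)/p^2$ for $p\neq0$. So the sum in the definition of $e_\Lambda$ is $16\pi^2$ times the $J$-th cubic partial Fourier sum of $U$ at $0$. Since $16\pi^2U(0)=16\pi^2\sigma+2$, it suffices to show that these partial sums converge to $U(0)$.

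Choose $\zeta\in C_c^\infty(\{|x|<1/2\})$ equal to $1$ on $\{|x|\le r_0\}$, and put
$$U_1(x)=\frac{\zeta(x)\,\mathbf 1(|x|\ge r_0)}{4\pi|x|}.$$
Then $U-U_1$ is smooth and periodic, so its partial sums at $0$ converge to $U(0)$. The partial sum of $U_1$ at $0$ is
$$\int U_1(x)\prod_{i=1}^3D_J(x_i)\,dx,\qquad D_J(s)=\frac{\sin((2J+1)\pi s)}{\sin\pi s}.$$
Split the support of $U_1$ according to the first index $i$ with $|x_i|\ge r_0/2$. The restriction of $U_1(x)/\sin(\pi x_i)$ to that piece has bounded variation in $x_i$, uniformly in the other two coordinates. The $x_i$-integral is therefore $O(1/J)$. The other two integrals cost $\|D_J\|_1^2=O(\log^2J)$. So the partial sums of $U_1$ at $0$ tend to zero. ∎
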